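# The Steinberg decomposition for higher enveloping algebras: arbitrary groups, blocks, and partial Verma functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Westaway proved a Steinberg tensor product theorem for the higher reduced enveloping algebras of a reductive group with simply connected derived group. We prove a version for every connected affine algebraic group, as an isomorphism of algebras. A twist appears, and we determine exactly when it can be removed. We then determine the blocks for irreducible root systems, for all primes and all $p$-characters, and we determine the Azumaya locus. Finally, we show that the partial Verma functors conjectured by Boixeda Alvarez do not exist for simple groups of rank at least two, when $p$ exceeds the Coxeter number and the $p$-character is regular semisimple.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$, let $G$ be a smooth connected affine $k$-group, and let $r\ge1$. Put
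$$D=\operatorname{Dist}(G_r),\qquad H=G/G_r,\qquad \mathfrak h=\operatorname{Lie}H .$$
Thus $\mathfrak h$ is the $r$-th Frobenius twist of $\operatorname{Lie}G$. Let $\mathcal U=U^{[r]}(G)$ be the higher enveloping algebra of Kaneda–Ye and Westaway [W1]. Its reductions $\mathcal U_\chi$, for $\chi\in\mathfrak h^*$, are deformations of $\mathcal U_0=\operatorname{Dist}(G_{r+1})$.

For a reductive group we use the notation $T,X,\Phi,W,\rho,X_r,L(\lambda)$ for a maximal torus, its character group, the roots, the Weyl group, the half-sum of positive roots, the $p^r$-restricted weights and the simple modules. We identify the character group of $T_H=T/T_r$ with $X$, so that $\nu$ pulls back to $p^r\nu$ on $T$.

### 1.1. Previous results

* **Simple modules.** Westaway [W2, Theorem 4.2, Corollary 4.7] proved that $(P,N)\mapsto P\otimes N$ is a bijection
$$\operatorname{Irr}D\times\operatorname{Irr}U_\chi(\mathfrak h)\longrightarrow\operatorname{Irr}\mathcal U_\chi\tag{1}$$
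when $G$ is reductive and $X=X_r+p^rX$. This hypothesis is equivalent to the derived group being simply connected (§3.3). Boixeda Alvarez [BA] also proved (1) in the semisimple case.
* **Blocks.** These are known for $\chi=0$ (Jantzen [J, II.9.22]). The blocks of $U_\chi(\mathfrak h)$ are known under restrictions on $p$ (Brown–Gordon [BGo]; see also [W3]).
* **The Azumaya locus.** The *pseudo-Azumaya locus* is the set of central annihilators of simple modules of maximal dimension. For semisimple simply connected $G$, [W2, Proposition 5.8] maps the Azumaya locus of $U(\mathfrak h)$ onto the pseudo-Azumaya locus of $\mathcal U$. Injectivity is obtained there only conditionally, and the Azumaya locus of $\mathcal U$ is not determined.
* **Functoriality.** Boixeda Alvarez [BA, Conjecture 1] conjectured that tensoring with baby Verma modules extends to a functor from graded $D$-modules to graded $\mathcal U_\chi$-modules. For generic semisimple $\chi$ and large $p$, he showed that the two categories are related by a twist. For $SL_2$ he showed that they are equivalent.

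### 1.2. New results

Let $R$ be the quotient of $G$ by its unipotent radical. Let $C$ be the cokernel of the map $X\to\Lambda$ from the character lattice of $R$ to the weight lattice of its root system. This finite group is zero exactly when $[R,R]$ is simply connected.

Fix a central extension $1\to S\to\widehat G\to G\to1$ by a torus such that the reductive quotient of $\widehat G$ has simply connected derived group. Every simple $G_r$-module $P$, inflated to $\widehat G_r$, extends to $\widehat G$ (§3.1). Fix an extension. Then $S$ acts on it through a character $\sigma_P$ of $S/S_r$. Put $\widehat{\mathfrak h}=\operatorname{Lie}(\widehat G/\widehat G_r)$ and $\mathfrak s=\operatorname{Lie}(S/S_r)$, and define
$$U^P=U(\widehat{\mathfrak h})/(t+d\sigma_P(t):t\in\mathfrak s),\qquad U^P_\chi=U_\chi(\widehat{\mathfrak h})/(t+d\sigma_P(t):t\in\mathfrak s).$$
Here $\chi$ is pulled back to $\widehat{\mathfrak h}$. Let $J$ be the radical of $D$.

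**Theorem A.** *Let $G$ be any smooth connected affine group.*

1. *The prime radical of $\mathcal U$ is $J\mathcal U$, and there are algebra isomorphisms*
$$\mathcal U/J\mathcal U\cong\prod_{P\in\operatorname{Irr}D}\operatorname{End}_k(P)\otimes U^P,\qquad \mathcal U_\chi/J\mathcal U_\chi\cong\prod_{P\in\operatorname{Irr}D}\operatorname{End}_k(P)\otimes U^P_\chi .$$
*Hence $(P,N)\mapsto P\otimes N$ is a bijection $\bigsqcup_P\operatorname{Irr}U^P_\chi\to\operatorname{Irr}\mathcal U_\chi$.*
2. *The following are equivalent:*
   * *(a) $p\nmid|C|$;*
   * *(b) every simple $G_r$-module extends to $G_{r+1}$;*
   * *(c) for all $P$ and $\chi$, the $P$-factor of $\mathcal U_\chi/J\mathcal U_\chi$ is isomorphic to $\operatorname{End}_k(P)\otimes U_\chi(\mathfrak h)$.*

So (1) holds whenever $p\nmid |C|$, whether or not $G$ is reductive. Otherwise its two sides can have different cardinalities (§3.4).

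For Theorems B–D, let $G$ be reductive with simply connected derived group. Fix representatives $X'_r\subseteq X_r$ of $X/p^rX$. Call $\lambda\in X_r'$ *Steinberg* if $\langle\lambda+\rho,\alpha^\vee\rangle=p^r$ for all simple roots $\alpha$. Put $\mathfrak t=\operatorname{Lie}T_H$ and $\mathfrak z=\bigcap_{\alpha\in\Phi}\ker d\alpha\subseteq\mathfrak t$. The central subalgebra $\mathfrak z$ acts on a simple $\mathfrak h$-module $N$ by a character $\zeta_N$.

**Theorem B.** *Suppose $\Phi$ is irreducible, and let $p$ and $\chi$ be arbitrary. Let $M=L(\lambda)\otimes N$ and $M'=L(\lambda')\otimes N'$, with $\lambda,\lambda'\in X_r'$ and $N,N'\in\operatorname{Irr}U_\chi(\mathfrak h)$.*

1. *If $\lambda$ is Steinberg, then $M,M'$ lie in the same block of $\mathcal U_\chi$ if and only if $\lambda=\lambda'$ and $N,N'$ lie in the same block of $U_\chi(\mathfrak h)$.*
2. *Otherwise, let $m$ be least such that $\langle\lambda+\rho,\alpha^\vee\rangle\notin p^m\mathbb Z$ for some root $\alpha$. Then $M,M'$ lie in the same block if and only if there is $\nu\in X$ with*
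$$\lambda'+p^r\nu\in W\cdot\lambda+p^m\mathbb Z\Phi\qquad\text{and}\qquad d\nu|_{\mathfrak z}=\zeta_{N'}-\zeta_N .$$

Here $W$ acts by the dot action. If $G$ is simple and $p\nmid|X/\mathbb Z\Phi|$, then $\mathfrak z=0$. In that case exactly one block of $\mathcal U_\chi$ lies over each non-Steinberg block of $G_r$, for every $\chi$.

**Theorem C.** *Let $\mathcal Z$ be the centre of $\mathcal U$, and let $c$ be the dimension of the centre of $G$. There is a decomposition*
$$\mathcal U\cong \operatorname{Mat}_{p^{r|\Phi^+|}}\bigl(U(\mathfrak h)\bigr)^{\times p^{rc}}\times\mathcal U'$$
*such that, at every maximal ideal $\mathfrak m$ of $\mathcal Z$ belonging to the factor $\mathcal U'$, the algebra $\mathcal U_{\mathfrak m}$ is not Azumaya and $\mathcal Z_{\mathfrak m}$ is not reduced. The Azumaya and pseudo-Azumaya loci of $\mathcal U$ coincide. They consist of $p^{rc}$ disjoint copies of the Azumaya locus of $U(\mathfrak h)$.*

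In particular, the Azumaya locus of $\mathcal U$ is the smooth locus of its centre whenever this is true for $U(\mathfrak h)$.

For the last theorem write $\mathfrak h=\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n^+$. Let $\chi$ be regular semisimple, in the form $\chi(\mathfrak n^\pm)=0$ and $\chi(h_\alpha)\ne0$ for all roots $\alpha$. Let $\mathcal C_\chi$ be the category of finite-dimensional $X$-graded $\mathcal U_\chi$-modules. Fix a character $\mu$ of $U_\chi(\mathfrak t)$. Let $Z(\nu)\in\mathcal C_\chi$ be the baby Verma $U_\chi(\mathfrak h)$-module of highest weight $\mu+d\nu$, with its generator in degree $p^r\nu$.

**Theorem D.** *Let $G$ be simple and simply connected of rank at least $2$, let $p$ exceed the Coxeter number, and let $\chi$ be as above.*

1. *The algebra $\operatorname{Ext}^{\mathrm{ev}}_{\mathcal C_\chi}(Z(0),Z(0))$ is not commutative. Hence no equivalence from $G_rT\text{-mod}$ onto a sum of blocks of $\mathcal C_\chi$ sends $k$ to $Z(0)$.*
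2. *There is no functor $F:G_rT\text{-mod}\to\mathcal C_\chi$ admitting, for each $\nu\in X$, isomorphisms*
$$F(V\otimes k_{p^r\nu})\cong V\otimes Z(\nu)$$
*natural in the finite-dimensional $G$-module $V$. There is also no exact $k$-linear functor admitting such isomorphisms, natural or not.*

Part 2 disproves [BA, Conjecture 1] in the form which asks that $F$ extend the given assignment on restricted modules. (If $F$ is prescribed only on simple objects, applying that prescription to socles gives a trivial solution.)

## 2. Preliminaries

The algebra $\mathcal U$ is generated by the space $\operatorname{Dist}^+_{p^{r+1}-1}(G)$. Its relations say that products of total order $<p^{r+1}$, and commutators of total order $\le p^{r+1}$, are as in $\operatorname{Dist}(G)$. The construction is functorial in $G$.

Put $\mathfrak d=\operatorname{Dist}^+_{p^r}(G)\subseteq\mathcal U$. We use the following facts from [W1] and [W2, §3]. They hold for every $G$.

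* **(F1)** $\mathcal U$ is a cocommutative Hopf algebra with normal Hopf subalgebra $D$. The natural Hopf surjection $\pi:\mathcal U\to\operatorname{Dist}(G_{r+1})$ is the identity on $D$.
* **(F2)** The map $\operatorname{Dist}_{p^{r+1}-1}(G)\to\operatorname{Dist}_{p-1}(H)=U(\mathfrak h)_{\le p-1}$ induces a Hopf surjection $\Upsilon:\mathcal U\to U(\mathfrak h)$, written $u\mapsto\bar u$. With $\varrho=(1\otimes\Upsilon)\Delta$, we have $D=\{u:\varrho(u)=u\otimes1\}$.
* **(F3)** There are divided powers $\delta_1,\dots,\delta_n$ spanning $\mathfrak d$ modulo $\mathfrak d\cap D$ whose images $\bar\delta_i$ form a basis of $\mathfrak h$. The ordered monomials in the $\delta_i$ form a basis of $\mathcal U$ as a left $D$-module. For $\delta\in\mathfrak d$ we have $\varrho(\delta)=\delta\otimes1+1\otimes\bar\delta$.
* **(F4)** For $\delta\in\mathfrak d$, the element $\xi(\delta)=\delta^{\otimes p}-\delta^p$ is central. The first power is taken in $\mathcal U$. The second is taken in $\operatorname{Dist}(G)$ and lies in the generating space. By definition $\mathcal U_\chi=\mathcal U/(\xi(\delta)-\chi(\bar\delta)^p:\delta\in\mathfrak d)$, and $\pi$ identifies $\mathcal U_0$ with $\operatorname{Dist}(G_{r+1})$. The algebra $\mathcal U$ is finite over its centre, which is finitely generated.

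Filter $\mathcal U$ by degree in the $\delta_i$, with $D$ in degree zero.

**Lemma 1.** *This is an algebra filtration with $\operatorname{gr}\mathcal U=D\otimes\operatorname{Sym}(\mathfrak h)$. Each $\xi(\delta)$ is primitive, and $\Upsilon(\xi(\delta))=\bar\delta^p-\bar\delta^{[p]}$.*

*Proof.* Let $d\in D$ and $\delta,\delta'\in\mathfrak d$, and let $\delta''\in\mathfrak d$ lift $[\bar\delta,\bar\delta']$. Since $\varrho$ is multiplicative, (F2) and (F3) show that $[\delta,d]$ and $[\delta,\delta']-\delta''$ lie in $D$. Together with the basis in (F3), this proves the first assertion.

By cocommutativity,
$$j=(\pi\otimes\Upsilon)\Delta:\mathcal U\to\operatorname{Dist}(G_{r+1})\otimes U(\mathfrak h)$$
is a Hopf algebra map. It is injective because $\operatorname{gr}j$ is injective. By (F3), $j(\delta^{\otimes p})=\delta^p\otimes1+1\otimes\bar\delta^p$.

Since $\pi(\xi(\delta))=0$, the elements $j(\delta^p)$ and $j(\delta^{\otimes p})$ have the same image in $\operatorname{Dist}(G_{r+1})\otimes U_0(\mathfrak h)$. Since $\operatorname{Dist}_{p^{r+1}-1}(G)$ is a subcoalgebra, $j(\delta^p)$ lies in $\operatorname{Dist}(G_{r+1})\otimes U(\mathfrak h)_{\le p-1}$. The space $U(\mathfrak h)_{\le p-1}$ embeds in $U_0(\mathfrak h)$, so $j(\delta^p)=\delta^p\otimes1+1\otimes\bar\delta^{[p]}$. Therefore $j(\xi(\delta))=1\otimes(\bar\delta^p-\bar\delta^{[p]})$, which is primitive. ∎

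Consequently, if $M$ is a $\mathcal U_\chi$-module and $M'$ is a $\mathcal U_{\chi'}$-module, then $M\otimes M'$ is a $\mathcal U_{\chi+\chi'}$-module and $\operatorname{Hom}_k(M,M')$ is a $\mathcal U_{\chi'-\chi}$-module. The exact functor $-\otimes M$ has the exact right adjoint $\operatorname{Hom}_k(M,-)$. It therefore takes a projective $\mathcal U_0$-resolution of $k$ to a projective resolution of $M$. For finite-dimensional $\mathcal U_\chi$-modules this gives
$$\operatorname{Ext}^*_{\mathcal U_\chi}(M,M')\cong \mathrm H^*(G_{r+1},\operatorname{Hom}_k(M,M')),\tag{2}$$
compatibly with restriction to $D$. The same formula holds for $U_\chi(\mathfrak h)$ and $H_1$.

We also use the following fact about a filtered homomorphism $\varphi$ of nonnegatively filtered algebras. It follows by induction on degree.

**(Gr)** If $\operatorname{gr}\varphi$ is onto and its kernel is generated by the symbols of a set $\Sigma\subseteq\ker\varphi$, then $\varphi$ is onto and $\Sigma$ generates its kernel.

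## 3. Proof of Theorem A

### 3.1. The group $\widehat G$

Let $R_{sc}$ be the simply connected cover of $[R,R]$, and let $R'$ be its product with the maximal central torus of $R$. The kernel $K$ of the central isogeny $R'\to R$ is diagonalizable, so it embeds in a torus $S$. Set
$$\widehat R=(R'\times S)/K,\qquad \widehat G=G\times_R\widehat R.$$
Then $\widehat G$ is a central extension of $G$ by $S$. Its reductive quotient is $\widehat R$, which has derived group $R_{sc}$.

Normal unipotent subgroup schemes act trivially on simple modules. So for every $s$, the simple $G_s$-modules are the simple $R_s$-modules. A simple $R_r$-module inflates to a simple $\widehat R_r$-module, and this extends to $\widehat R$ by [J, II.3.15].

### 3.2. Part 1

Let $\mathfrak a_P=\operatorname{Ann}_D(P)$. The smooth connected group $G$ permutes these finitely many ideals, so it stabilizes each of them and also $J$. By (F1), the adjoint action of $\mathcal U$ on $D$ factors through $\pi$. It therefore preserves $G$-stable subspaces. The identity
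$$ua=\sum\operatorname{ad}(u_{(1)})(a)\,u_{(2)}\tag{3}$$
shows that $\mathfrak a_P\mathcal U$ and $J\mathcal U$ are two-sided ideals, and that $J\mathcal U$ is nilpotent. It also shows that $G$-invariant elements of $D$ are central in $\mathcal U$. Since $D/J=\prod_P D/\mathfrak a_P$, we have
$$\mathcal U/J\mathcal U=\prod_P\mathcal U/\mathfrak a_P\mathcal U .\tag{4}$$

The next lemma is the algebra form of the tensor product argument used in [W2] and [BA].

**Lemma 2.** *Suppose that $P$ extends to $G_{r+1}$, and let $\tau:\mathcal U\to\operatorname{End}_k(P)$ be the resulting action. Then*
$$\theta=(\tau\otimes\Upsilon)\Delta:\mathcal U\to\operatorname{End}_k(P)\otimes U(\mathfrak h)$$
*is onto with kernel $\mathfrak a_P\mathcal U$. Moreover $\theta(\xi(\delta))=1\otimes(\bar\delta^p-\bar\delta^{[p]})$.*

*Proof.* We have $\theta(d)=\tau(d)\otimes1$ for $d\in D$, and $\theta(\delta)=\tau(\delta)\otimes1+1\otimes\bar\delta$ for $\delta\in\mathfrak d$. Thus $\operatorname{gr}\theta$ is the natural surjection $D\otimes\operatorname{Sym}(\mathfrak h)\to\operatorname{End}_k(P)\otimes\operatorname{Sym}(\mathfrak h)$, and (Gr) applies. The last formula follows from Lemma 1 and $\tau(\xi(\delta))=0$. ∎

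Use hats for objects attached to $\widehat G$, and let $q:\widehat{\mathcal U}\to\mathcal U$ be the natural map. Since $S$ is smooth, the sequences
$$1\to S_r\to\widehat G_r\to G_r\to1,\qquad 0\to\mathfrak s\to\widehat{\mathfrak h}\to\mathfrak h\to0$$
are exact. So $\operatorname{gr}q$ is onto, with kernel generated by $\operatorname{Dist}^+(S_r)$ and $\mathfrak s$. By (Gr), $q$ is onto, with kernel generated by $\operatorname{Dist}^+(S_r)$ and $\operatorname{Dist}^+_{p^r}(S)$.

Apply Lemma 2 to the $\widehat G$-module $P$. The resulting map $\widehat\theta$ kills $\operatorname{Dist}^+(S_r)$. An element $\delta\in\operatorname{Dist}^+_{p^r}(S)$ acts on $P$ by the scalar $d\sigma_P(\bar\delta)$, so
$$\widehat\theta(\delta)=1\otimes\bigl(\bar\delta+d\sigma_P(\bar\delta)\bigr).$$
Hence
$$\mathcal U/\mathfrak a_P\mathcal U\cong\widehat{\mathcal U}/(\ker\widehat\theta+\ker q)\cong\operatorname{End}_k(P)\otimes U^P .$$
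With (4), this is the first isomorphism. The second follows from $q(\xi(\delta))=\xi(q\delta)$ and the last formula of Lemma 2.

By the PBW theorem, $\operatorname{gr}U^P=\operatorname{Sym}(\mathfrak h)$, so $U^P$ is a domain. Thus $\mathcal U/J\mathcal U$ is semiprime, and the nilpotent ideal $J\mathcal U$ is the prime radical. It kills every simple module, which gives the bijection.

### 3.3. Part 2

Lemma 2 gives (b)⇒(c). For the converse, take $\chi=0$ and the trivial $U_0(\mathfrak h)$-module. This gives a $G_{r+1}$-module of dimension $\dim P$ killed by $\mathfrak a_P$, which is an extension of $P$.

For (a)⇔(b) we may assume $G=R$, by §3.1. Write $\lambda\mapsto\bar\lambda$ for $X\to\Lambda$, and $L_s(\lambda)$ for the simple module of highest weight $\lambda$ over an $s$-th Frobenius kernel. Let $P=L_r(\lambda)$, and write $\bar\lambda=\lambda_0+p^r\lambda_1$ in $\Lambda$, with $\lambda_0$ a $p^r$-restricted weight.

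The module $P$ extends if and only if some $L_{r+1}(\lambda+p^r\nu)$, with $\nu\in X$, has dimension $\dim P$. Steinberg's theorem for $R_{sc}$ gives
$$\dim L_{r+1}(\lambda+p^r\nu)=\dim P\cdot\dim L_1(\lambda_1+\bar\nu).$$
The last factor is $1$ exactly when $\lambda_1+\bar\nu\in p\Lambda$. So $P$ extends if and only if the class of $\lambda_1$ lies in $pC$.

Every $\lambda_1\in\Lambda$ arises in this way. Indeed, the coset $-p^r\lambda_1+\mathbb Z\Phi$ contains a weight $\lambda_0$ that is minuscule or zero on each irreducible component. This weight is restricted, and $\lambda_0+p^r\lambda_1\in\mathbb Z\Phi$ comes from $X$. Hence (b) is equivalent to $C=pC$, which is (a). ∎

In this notation, $\lambda\in X_r+p^rX$ if and only if $\lambda_1$ has class zero in $C$. So the hypothesis of [W2] is equivalent to $C=0$.

### 3.4. An example

Let $G=PGL_2$, $p=2$, $r=1$ and $\widehat G=GL_2$. The two simple $G_1$-modules come from $k$ and $\det$. The corresponding twists set the identity matrix in $\mathfrak{gl}_2$ equal to $0$ and $1$.

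Let $\chi$ vanish on upper triangular matrices, with $\chi(f)=1$ for $f=E_{21}$, and put $e=E_{12}$. For $a,b\in\mathbb F_2$, the baby Verma module $Z_\chi(a,b)$ has basis $v,fv$, with $f^2v=v$ and $efv=(a-b)v$. It is simple, because $f$ interchanges its two distinct weight spaces. Considering the weights of $\ker e$ shows that the only isomorphism among these four modules is $Z_\chi(0,0)\cong Z_\chi(1,1)$.

The identity matrix acts by $a+b$. So $\mathcal U_\chi$ has $1+2=3$ simple modules, whereas the left side of (1) has $2\cdot1=2$ elements.

## 4. Proof of Theorem B

From now on $G$ is reductive with simply connected derived group, and we take $\widehat G=G$. Irreducibility of $\Phi$ is needed only in §4.3.

### 4.1. Linkage

Write $(\lambda,N)\sim(\lambda',N')$ if the corresponding simple $\mathcal U_\chi$-modules lie in the same block. For $\lambda,\lambda'\in X_r'$, consider the finite-dimensional $H$-module
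$$\mathcal E_{\lambda\lambda'}=\operatorname{Ext}^1_{G_r}(L(\lambda),L(\lambda')).$$
Let $Q(N)$ denote the projective cover of $N$ over $U_\chi(\mathfrak h)$.

**Proposition 3.** *The equivalence relation $\sim$ is generated by the following relations.*

* *(L1) $(\lambda,N)\sim(\lambda,N')$ if $N,N'$ lie in the same block of $U_\chi(\mathfrak h)$.*
* *(L2) $(\lambda,N)\sim(\lambda',N')$ if $N$ is a composition factor of $\mathcal E_{\lambda\lambda'}\otimes N'$.*

*Proof.* Let $N,N'$ be finite-dimensional $U_\chi(\mathfrak h)$-modules. By (2), the Lyndon–Hochschild–Serre spectral sequence for $G_r\lhd G_{r+1}$ reads
$$\operatorname{Ext}^i_{U_\chi(\mathfrak h)}\bigl(N,\operatorname{Ext}^j_{G_r}(L(\lambda),L(\lambda'))\otimes N'\bigr)\Longrightarrow\operatorname{Ext}^{i+j}_{\mathcal U_\chi}(L(\lambda)\otimes N,L(\lambda')\otimes N').$$
So every nonzero $\operatorname{Ext}^1$ between simple modules gives an instance of (L1) or (L2).

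Conversely, (L1) holds because $\operatorname{End}_k(L(\lambda))\otimes U_\chi(\mathfrak h)$ is a quotient of $\mathcal U_\chi$. For (L2), the spectral sequence gives
$$\operatorname{Ext}^1_{\mathcal U_\chi}(L(\lambda)\otimes Q(N),L(\lambda')\otimes N')\cong\operatorname{Hom}_{\mathfrak h}(Q(N),\mathcal E_{\lambda\lambda'}\otimes N')\neq0 .$$
By (L1), $L(\lambda)\otimes Q(N)$ lies in the block of $L(\lambda)\otimes N$. This proves (L2). ∎

If $\lambda$ is Steinberg, then $L(\lambda)$ is projective and injective over $G_r$, of dimension $p^{r|\Phi^+|}$ [J, II.10.2]. All $\mathcal E_{\lambda\lambda'}$ and $\mathcal E_{\lambda'\lambda}$ then vanish. This proves Theorem B(1).

Call a finite-dimensional $H$-module $V$ a *$(\lambda,\lambda')$-link* if $(\lambda,N)\sim(\lambda',N')$ whenever $N'$ is a simple $U_\chi(\mathfrak h)$-module and $N$ is a composition factor of $V\otimes N'$. Thus $\mathcal E_{\lambda\lambda'}$ is a $(\lambda,\lambda')$-link, and $k$ is a $(\lambda,\lambda)$-link.

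Links are closed under direct sums and subquotients. The tensor product of a $(\lambda,\lambda')$-link and a $(\lambda',\lambda'')$-link is a $(\lambda,\lambda'')$-link.

The dual of a $(\lambda,\lambda')$-link $V$ is a $(\lambda',\lambda)$-link. To see this, let $N'$ be a composition factor of $V^*\otimes N$. Then $\operatorname{Hom}_{\mathfrak h}(V\otimes Q(N'),N)\ne0$. So $N$ is a composition factor of $V\otimes N''$ for some composition factor $N''$ of $Q(N')$, and $(\lambda,N)\sim(\lambda',N'')\sim(\lambda',N')$.

For $\kappa,\kappa'\in X$, write $\kappa\approx\kappa'$ if the simple $G_rT$-modules with these highest weights lie in the same block. This relation is invariant under translation by $p^rX$.

**Lemma 4.** *If $\lambda,\lambda'\in X_r'$ and $\lambda+p^r\nu\approx\lambda'+p^r\nu'$, then $\nu-\nu'$ is a weight of a $(\lambda,\lambda')$-link.*

*Proof.* The group $\operatorname{Ext}^1_{G_rT}(L(\lambda)\otimes k_{p^r\nu},L(\lambda')\otimes k_{p^r\nu'})$ is the $(\nu-\nu')$-weight space of $\mathcal E_{\lambda\lambda'}$. Join the two simple modules by a chain of nonzero $\operatorname{Ext}^1$ groups. Tensor together the corresponding modules $\mathcal E$, dualizing those which point backwards. ∎

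### 4.2. Singular vectors

The following is the classical singular vector argument (compare [J, II.9]). We need it for all roots.

**Lemma 5.** *Let $\lambda\in X$ and $\alpha\in\Phi$. If $\langle\lambda+\rho,\alpha^\vee\rangle\equiv n\pmod{p^r}$ with $0<n<p^r$, then $\lambda\approx\lambda-n\alpha$.*

*If $\lambda\in X_r'$ is not Steinberg, then $L(\lambda)$ is not projective over $G_r$ and has dimension less than $p^{r|\Phi^+|}$.*

*Proof.* Choose a positive system $\Psi$ in which $\alpha$ is simple, with half-sum $\rho_\Psi$. Let $M_\Psi(\lambda)$ be the baby Verma $G_rT$-module for $\Psi$ with highest weight $\lambda_\Psi=\lambda+(p^r-1)(\rho_\Psi-\rho)$. Its character
$$e^{\lambda_\Psi}\prod_{\gamma\in\Psi}\frac{1-e^{-p^r\gamma}}{1-e^{-\gamma}}$$
does not depend on $\Psi$. So its composition factors include the simple module with $\Phi^+$-highest weight $\lambda$. It has a simple head, and therefore lies in the block of $\lambda$.

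Let $v$ be its generator. We have $\langle\lambda_\Psi,\alpha^\vee\rangle\equiv n-1\pmod{p^r}$. For $1\le i\le n$ it follows that
$$e_\alpha^{(i)}e_{-\alpha}^{(n)}v=\binom{\langle\lambda_\Psi,\alpha^\vee\rangle-n+i}{i}e_{-\alpha}^{(n-i)}v=\binom{i-1}{i}e_{-\alpha}^{(n-i)}v=0 .$$
The remaining $e_\gamma^{(i)}$, with $\gamma\in\Psi$ and $0<i<p^r$, kill $e_{-\alpha}^{(n)}v$ for weight reasons. We obtain a nonzero, nonsurjective map $M_\Psi(\lambda-n\alpha)\to M_\Psi(\lambda)$. This proves the first assertion.

If $\lambda$ is not Steinberg, we can take $\Psi=\Phi^+$ and a suitable simple root $\alpha$. Then $L(\lambda)$ is a proper quotient of an indecomposable $G_r$-module of dimension $p^{r|\Phi^+|}$. ∎

### 4.3. The non-Steinberg blocks

Assume that $\Phi$ is irreducible and that $\lambda\in X_r'$ is not Steinberg. Let $\Gamma$ be the set of weights of $(\lambda,\lambda)$-links. It is a $W$-stable subgroup of $X$.

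**Lemma 6.** *We have $\mathbb Z\Phi\subseteq\Gamma$.*

*Proof.* If $\kappa\approx\lambda\approx\kappa+p^r\nu$, then $\lambda+p^r\nu\approx\lambda$ by translation. So $\nu\in\Gamma$ by Lemma 4.

Call a root $\alpha$ *active* if $\langle\lambda+\rho,\alpha^\vee\rangle$ has a nonzero residue $n$ modulo $p^r$, with $0<n<p^r$. Active roots exist. Lemma 5, applied to $\alpha$ and $-\alpha$, gives
$$\lambda-n\alpha\approx\lambda\approx\lambda-n\alpha+p^r\alpha.$$
So every active root lies in $\Gamma$. The short roots form one $W$-orbit and generate $\mathbb Z\Phi$. We are therefore done if $\Phi$ is simply laced or if some short root is active.

Otherwise, let $\alpha$ be a long active root, with residue $n$. Choose a short root $\beta$ with $\langle\beta,\alpha^\vee\rangle=-1$ and $\langle\alpha,\beta^\vee\rangle=-\ell$, where $\ell\in\{2,3\}$. Neither $\beta$ nor $s_\alpha\beta$ is active, and $(s_\alpha\beta)^\vee=\beta^\vee+\ell\alpha^\vee$. Hence $\ell n=p^rn_0$ with $0<n_0<\ell$.

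The root $\alpha'=s_\beta\alpha=\alpha+\ell\beta$ has coroot $\alpha^\vee+\beta^\vee$. It is therefore active with the same residue $n$, and
$$\lambda-n\alpha\approx\lambda\approx\lambda-n\alpha'=\lambda-n\alpha-p^rn_0\beta .$$
Thus $n_0\beta\in\Gamma$. Also $\ell\beta=\alpha'-\alpha\in\Gamma$. Since $n_0$ and $\ell$ are coprime, the short root $\beta$ lies in $\Gamma$. ∎

**Proposition 7.** *If $N,N'$ are simple $U_\chi(\mathfrak h)$-modules with $\zeta_N=\zeta_{N'}$, then $(\lambda,N)\sim(\lambda,N')$.*

*Proof.* We first show that the simple $H$-module $L_H(\nu)$ is a $(\lambda,\lambda)$-link for every dominant $\nu\in\mathbb Z\Phi$.

By Lemma 6, some $(\lambda,\lambda)$-link $V$ has all roots among its weights. The image $H'$ of $H$ in $GL(V)$ is reductive, and $\nu$ is a character of the image of $T_H$. Take a simple $H'$-module whose weight polytope has $\nu$ as a vertex. Its pullback to $H$ is simple with the same property, so it is $L_H(\nu)$. Since $V$ is faithful for $H'$, this module is a subquotient of some $V^{\otimes a}\otimes(V^*)^{\otimes b}$. Hence it is a link.

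Now $\operatorname{Hom}_k(N',N)$ is an $H_1$-module on which $\mathfrak z$ acts by zero. Choose a simple submodule $L_1(\nu)$. Evaluation gives a surjection $L_1(\nu)\otimes N'\to N$.

The condition $d\nu|_{\mathfrak z}=0$ says that $d\nu$ is in the $k$-span of the $d\alpha$. It is then in their $\mathbb F_p$-span, so $\nu\in\mathbb Z\Phi+pX$. Changing $\nu$ modulo $pX$, we may take it dominant and in $\mathbb Z\Phi$. Then $L_1(\nu)$ is an $H_1$-composition factor of the link $L_H(\nu)$. So $N$ is a composition factor of $L_H(\nu)\otimes N'$. ∎

*Proof of Theorem B(2).* If $\lambda'$ is Steinberg, the blocks differ by part 1. The stated condition also fails, since $m\le r$ and all coroot pairings of $\lambda'+p^r\nu+\rho$ are divisible by $p^r$. So assume that $\lambda'$ is not Steinberg.

Form a graph whose vertices are the pairs $(\kappa,\zeta)$, with $\kappa\in X_r'$ not Steinberg and $\zeta\in\mathfrak z^*$. Join $(\kappa,\zeta+\eta)$ to $(\kappa',\zeta)$ whenever $\eta$ is a $\mathfrak z$-weight of $\mathcal E_{\kappa\kappa'}$. We claim that $(\lambda,N)\sim(\lambda',N')$ if and only if $(\lambda,\zeta_N)$ and $(\lambda',\zeta_{N'})$ are connected.

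Necessity follows from Proposition 3, since (L1) preserves $\zeta$. For sufficiency, an edge can be lifted to an instance of $\sim$, starting from a given simple module at either end. To do so, tensor that module with $\mathcal E_{\kappa\kappa'}$ or its dual, and take a composition factor with the required $\mathfrak z$-character. Lift a path in this way and apply Proposition 7 at its endpoint. This proves the claim.

The graph is independent of $\chi$ and invariant under translation by $\mathfrak z^*$. The difference $\zeta_{N'}-\zeta_N$ is a restricted character of $\mathfrak z$, so it equals $d\nu|_{\mathfrak z}$ for some $\nu\in X$. Take any such $\nu$, and apply the claim both to $\chi$ and to $0$. We find that $(\lambda,N)\sim(\lambda',N')$ if and only if $L_{r+1}(\lambda)$ and $L_{r+1}(\lambda'+p^r\nu)$ lie in the same block of $G_{r+1}$. By Jantzen's theorem [J, II.9.22], this means
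$$\lambda'+p^r\nu\in W\cdot\lambda+p^m\mathbb Z\Phi+p^{r+1}X .$$
Changing $\nu$ by an element of $pX$ does not change $d\nu$, so this is the stated criterion. ∎

## 5. Proof of Theorem C

The map $X/p^rX\to\Lambda/p^r\Lambda$ is onto, so there are $p^{rc}$ Steinberg weights in $X_r'$. Each gives a block $\operatorname{End}_k(L(\lambda))$ of $D$. Its block idempotent is $G$-invariant, hence central in $\mathcal U$ by (3). By Lemma 2, it cuts out a factor $\operatorname{End}_k(L(\lambda))\otimes U(\mathfrak h)$. This gives the decomposition.

By Theorem A and Lemma 5, the simple modules of maximal dimension are the $L(\lambda)\otimes N$ with $\lambda$ Steinberg and $N$ of maximal dimension. For the prime algebra $U(\mathfrak h)$, the Azumaya and pseudo-Azumaya loci coincide [BGl, Proposition 3.1]. It remains to prove the two assertions about $\mathcal U'$.

Let $\mathfrak m$ belong to $\mathcal U'$. Since $\mathcal U$ is finite over $\mathcal Z$, the ideal $\mathfrak m$ annihilates a simple module $M=L(\lambda)\otimes N$. Here $\lambda$ is not Steinberg. Let $\chi$ be the $p$-character of $N$.

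**The algebra $\mathcal U_{\mathfrak m}$ is not Azumaya.** If it were, $\mathcal U/\mathfrak m\mathcal U$ would have only one simple module. All simple modules in a block of $\mathcal U_\chi$ have the same central annihilator. So it suffices to find a second simple module in the block of $M$.

Choose a simple root $\alpha$ with $n=\langle\lambda+\rho,\alpha^\vee\rangle<p^r$. Write $\lambda-n\alpha=\lambda'+p^r\nu$ with $\lambda'\in X_r'$. By Lemmas 4 and 5, $\nu$ is a weight of a $(\lambda',\lambda)$-link. Hence $(\lambda',N')\sim(\lambda,N)$ for some $N'$ with $\zeta_{N'}=\zeta_N+d\nu|_{\mathfrak z}$.

Suppose these two pairs are equal. Then $\nu=-n\alpha/p^r$ and $\nu\in\mathbb Z\Phi+pX$. Integrality of $\langle\nu,\alpha^\vee\rangle$ forces $p=2$ and $\nu=-\alpha/2$. A simple root is divisible by $2$ in $\Lambda$ only if it is the long simple root of a component of type $C_l$, with $l\ge1$. In that case $\alpha/2$ generates that component's summand $\mathbb Z/2$ of $\Lambda/\mathbb Z\Phi$. So $\alpha/2\notin\mathbb Z\Phi+2\Lambda$, a contradiction.

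**The ring $\mathcal Z_{\mathfrak m}$ is not reduced.** Put $P=L(\lambda)$. The cocommutative Hopf algebra $D$ is unimodular [J, II.3.4], hence symmetric [Hu]. A symmetrizing form identifies the central elements of $D$ killed by $\mathfrak a_P$ with the trace functions on $D/\mathfrak a_P=\operatorname{End}_k(P)$. These elements therefore form a line $kz$, and $\operatorname{Ann}_D(z)=\mathfrak a_P$.

The group $G$ acts on this line by a character. The character is trivial on the centre and on the derived group, so it is trivial. Thus $z\in\mathcal Z$ by (3).

If $z$ acts on $P$ by the scalar $a$, then $z^2=az$. If $a\ne0$, then $z/a$ is a central idempotent and $Dz\cong\operatorname{End}_k(P)$ is a block of $D$. This makes $P$ projective, contrary to Lemma 5. So $z^2=0$.

Finally, if $s\in\mathcal Z$ and $zs=0$, then $s\in\mathfrak a_P\mathcal U$ by (F3). Hence $s$ kills $M$, and $s\in\mathfrak m$. So $z$ is a nonzero nilpotent element of $\mathcal Z_{\mathfrak m}$. ∎

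## 6. Proof of Theorem D

Let $\mathcal N\subseteq\mathfrak h$ be the nilpotent cone, an irreducible variety. We use three standard facts, valid under the hypotheses of the theorem.

* The algebra $U_\chi(\mathfrak h)$ is semisimple, and its baby Verma modules are simple [FP2, §3].
* There is an isomorphism of $H$-algebras $\mathrm H^{\mathrm{ev}}(G_r/G_{r-1},k)\cong k[\mathcal N]$. This is the computation of the cohomology of a first Frobenius kernel in [AJ] and [FP1].
* The centralizer $\mathfrak h_x$ of a regular nilpotent element $x\in\mathfrak n^-$ is contained in $\mathfrak n^-$ [Sp].

Put $Z=Z(0)$ and $E=\operatorname{End}_k(Z)$. The commutator action and the grading make $E$ an $H_1T_H$-algebra. It is injective over $H_1$, because $\operatorname{Hom}_{H_1}(Y,E)=\operatorname{Hom}_{\mathfrak h}(Y\otimes Z,Z)$ is exact in $Y$. Hence $Y\otimes E$ is injective for every $H_1$-module $Y$.

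### 6.1. Part 1

**Step 1: a subalgebra of the Ext algebra.** Since $D$ acts trivially on $Z$, restriction is a homomorphism of $X$-graded algebras
$$\operatorname{Ext}^*_{\mathcal U_\chi}(Z,Z)\longrightarrow\operatorname{Ext}^*_D(Z,Z)=\mathrm H^*(G_r,k)\otimes E .$$
By (2), it is the restriction map $\mathrm H^*(G_{r+1},E)\to\mathrm H^*(G_r,E)$. The spectral sequence for $G_r\lhd G_{r+1}$ collapses, since $E$ is injective over $H_1$. So restriction is an isomorphism onto the $H_1$-invariants. Taking $X$-degree zero gives an algebra isomorphism
$$\operatorname{Ext}^*_{\mathcal C_\chi}(Z,Z)\cong(\mathrm H^*(G_r,k)\otimes E)^{H_1T_H}.\tag{5}$$

Inflation $\mathrm H^*(G_r/G_{r-1},k)\to\mathrm H^*(G_r,k)$ is injective. Indeed, let $\mathrm{St}_s$ denote the $s$-th Steinberg module. Then $\operatorname{End}_k(\mathrm{St}_{r-1})$ is injective over $G_{r-1}$, with invariants $k$. Hence the composite of inflation with $\mathrm H^*(G_r,k)\to\mathrm H^*(G_r,\operatorname{End}_k(\mathrm{St}_{r-1}))$ is an isomorphism.

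Put
$$B=(k[\mathcal N]\otimes E)^{H_1}.$$
This is a modular analogue of Kirillov's family algebras [K]. By (5), $B^{T_H}$ is a subalgebra of $\operatorname{Ext}^{\mathrm{ev}}_{\mathcal C_\chi}(Z,Z)$.

**Step 2: $B$ is not commutative.** Let $x\in\mathfrak n^-$ be regular nilpotent, and let $K$ be its scheme-theoretic stabilizer in $H_1$. Then $K$ has height at most one and Lie algebra $\mathfrak h_x$. The orbit map $H_1/K\to\mathcal N$ is a closed immersion. So we have a surjection
$$k[\mathcal N]\longrightarrow k[H_1/K]=\operatorname{ind}_K^{H_1}k .$$
Apply the exact functor $(-\otimes E)^{H_1}$. By the tensor identity and Frobenius reciprocity, evaluation at $x$ is a surjective algebra homomorphism
$$B\longrightarrow E^K=\operatorname{End}_{\mathfrak h_x}(Z).$$
The module $Z$ is free of rank one over $U_0(\mathfrak n^-)$, and $\mathfrak h_x\subseteq\mathfrak n^-$. So the target contains
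$$\operatorname{End}_{\mathfrak n^-}(Z)\cong U_0(\mathfrak n^-)^{\mathrm{op}}.$$
Since $\Phi$ is irreducible of rank at least two, $\mathfrak n^-$ is not abelian. Therefore $B$ is not commutative.

**Step 3: $B^{T_H}$ is not commutative.** Choose weight vectors $a,b\in B$ with $[a,b]\ne0$. The weights of $B$ lie in $\mathbb Z\Phi\cap pX$. This intersection is $p\mathbb Z\Phi$, because $p\nmid|X/\mathbb Z\Phi|$. Write the weights of $a$ and $b$ as $p\gamma$ and $p\gamma'$, with $\gamma,\gamma'\in\mathbb Z\Phi$.

Every root coordinate is nonzero in the domain $k[\mathcal N]$. Suitable monomials in these coordinates give nonzero functions $f$ and $g$ of weights $-\gamma$ and $-\gamma'$. The elements $f^p$ and $g^p$ are $H_1$-invariant, and they are central non-zero-divisors in $k[\mathcal N]\otimes E$. Thus $f^pa$ and $g^pb$ lie in $B^{T_H}$, and
$$[f^pa,g^pb]=(fg)^p[a,b]\ne0 .$$

This proves that $\operatorname{Ext}^{\mathrm{ev}}_{\mathcal C_\chi}(Z,Z)$ is not commutative. The assertion about equivalences follows, since $\mathrm H^{\mathrm{ev}}(G_rT,k)$ is commutative. ∎

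### 6.2. Part 2

Suppose that $F$ is a functor of either kind. Let $V,V'$ be finite-dimensional $G$-modules. We show that
$$F:\operatorname{Hom}_{G_rT}(V,V')\longrightarrow\operatorname{Hom}_{\mathcal C_\chi}(V\otimes Z,V'\otimes Z)\tag{6}$$
is a linear bijection.

**Step 1: (6) is linear and injective.** If $F$ is exact and $k$-linear, then it is faithful, because it kills no simple module $L(\lambda)\otimes k_{p^r\nu}$.

Suppose instead that the isomorphisms are natural. Then $F$ sends each $G$-map $g$ to $g\otimes1_Z$. In particular, it respects scalar maps, the diagonal $V\to V\oplus V$, and the two inclusions $V\to V\oplus V$. Since $f+f'$ is the composite of the diagonal with $(f,f')$, the map (6) is linear.

Let $f:V\to V'$ be a nonzero $G_rT$-map. Its image contains a simple module $L=L(\lambda)\otimes k_{p^r\nu}$. Put $Q=L(\lambda)\otimes\mathrm{St}_r\otimes\mathrm{St}_r^*$. Evaluation and coevaluation give a nonzero $G$-map
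$$g:Q\twoheadrightarrow L(\lambda)\hookrightarrow Q .$$
The $G_rT$-module $Q_\nu=Q\otimes k_{p^r\nu}$ is projective and injective. Lift $Q_\nu\twoheadrightarrow L\subseteq\operatorname{im}f$ to a map $a:Q_\nu\to V$. Extend $L\hookrightarrow Q_\nu$ to a map $b:V'\to Q_\nu$. Then $bfa=g\otimes1$. By naturality, $F(bfa)$ is identified with $g\otimes1_{Z(\nu)}\ne0$. Hence $F(f)\ne0$.

**Step 2: the two sides of (6) have the same dimension.** For every $\mathcal U_\chi$-module $M$, adjunction gives
$$\operatorname{Hom}_{\mathcal U_\chi}(V\otimes Z,M)=\operatorname{Hom}_{U_\chi(\mathfrak h)}(Z,\operatorname{Hom}_D(V,M)).\tag{7}$$
Let $Y$ be the $H$-module $\operatorname{Hom}_{G_r}(V,V')$. The left side of (6) is its zero weight space $Y_0$. By (7), the right side is the space of graded $\mathfrak h$-maps $Z\to Y\otimes Z$.

By the tensor identity, $Y\otimes Z$ has a graded filtration in which $Z(\nu)$ occurs $\dim Y_\nu$ times. The filtration splits by semisimplicity. The graded simple modules $Z(\nu)$ are pairwise nonisomorphic, since their top degrees differ. So the right side also has dimension $\dim Y_0$.

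**Step 3: the contradiction.** Every finite-dimensional $G$-module is a quotient of its tensor product with $\mathrm{St}_r\otimes\mathrm{St}_r^*$. So there is a resolution $V_\bullet\to k$ by finite-dimensional $G$-modules that are projective over $G_r$ and over $G_rT$.

By (7) and the semisimplicity of $U_\chi(\mathfrak h)$, each $V_i\otimes Z$ is projective in $\mathcal C_\chi$. By naturality or by exactness, $F(V_\bullet)$ is therefore a projective resolution of $Z$. Since (6) is bijective, $F$ identifies the differential graded endomorphism algebras of $V_\bullet$ and $F(V_\bullet)$. Taking cohomology gives an isomorphism of graded algebras
$$\mathrm H^*(G_rT,k)\cong\operatorname{Ext}^*_{\mathcal C_\chi}(Z,Z).$$
The even part of the left side is commutative, which contradicts part 1. ∎
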